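\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Parabolic geometries on Calabi--Yau manifolds]{Parabolic Geometries on Calabi--Yau Manifolds\\ and the Cayley--Hamilton Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
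\subjclass[2020]{53C55; 53A55; 53C10}

\begin{document}

\begin{abstract}
We give a short proof of McKay's theorem that, up to finite covering, the holomorphic parabolic geometries on Calabi--Yau manifolds are the translation invariant geometries on complex tori. The main step is a single formula, which turns the Cartan connection into a principal connection.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of McKay's theorem \cite{McKay} that a Calabi--Yau manifold with a holomorphic parabolic geometry is covered by a complex torus, on which the geometry is translation invariant. Let $\omega$ be the Cartan connection and $B$ the Killing form. Write the connection form of a holomorphic connection on the canonical bundle as $B(Z,\omega)$. Then
\[
f(\ad Z)\,\omega
\]
is a holomorphic principal connection, for a polynomial $f$ that depends only on the model. To check this we need only the representations of $\mathfrak{sl}_2$ and the Cayley--Hamilton theorem. We never differentiate $\omega$ and we do not need to reduce the structure group. As in \cite{McKay}, the geometry need not be normal or regular, and the passage from an affine connection to a torus rests on Yau's theorem.

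\section{Review of the literature}

Normal projective and conformal connections were treated by Gunning \cite{Gunning} on surfaces, and by Kobayashi \cite{KH} in all dimensions. For general parabolic geometries there are two kinds of proof.

Proofs of the first kind reduce the structure group to a reductive group, and then split the Cartan connection. In \cite{McKay} the reduction takes two rounds of normalization, each found by differentiating the structure equations in a Chevalley basis. It starts from a holomorphic volume form, so it also needs the theorem that a finite cover of a Calabi--Yau manifold has one. McKay later showed that a holomorphic connection on the canonical bundle is enough to give a reduction \cite[Lemma~11.1 and its sequel]{Hartogs}. That paper is the closest to ours, and contains the existence statement of Theorem~\ref{thm:connection} below. In the smooth category, \v{C}ap and Slov\'ak had already matched such reductions, called Weyl structures, with connections on a bundle of scales \cite[Theorem~3.12]{CS}. Our proof skips the reduction, which we recover afterwards in Corollary~\ref{cor:reduction}.

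Proofs of the second kind apply to more general Cartan geometries, but use more global theory, and do not give the non-K\"ahler part of McKay's theorem. Biswas and McKay use the Beauville--Bogomolov decomposition and numerically flat bundles in \cite{BM1}, and the Bogomolov inequality for semistable sheaves in \cite{BM2}. Dumitrescu \cite{Dumitrescu} uses the decomposition theorem and the extension of local Killing fields. Translation invariance on tori is proved by geometric invariant theory in \cite{McKay}. Biswas and Dumitrescu \cite{BD} extend it to all affine groups, using the canonical flat connections of Simpson's theory.

Our ingredients have precedents. The Killing dual of a character is the scaling element of \cite[\S3.6]{CS}. Calderbank, Diemer and Sou\v{c}ek \cite{CDS} regard a Weyl structure as a lift of the grading element, whose eigenspaces split the filtration. On the model, our $Z$ is the familiar moment map from a twisted cotangent bundle to a semisimple orbit; see \cite{Hashimoto}. The signs in Lemma~\ref{lem:spectrum} are classical, and express the ampleness of the anticanonical bundle of the model; compare \cite[Lemma~2]{McKay}. What we add is the direct formula for the connection, and its use to trivialize the bundle in Theorem~\ref{thm:tori}(a). No result cited in this section is assumed below.

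\section{Calabi--Yau manifolds}

All manifolds are connected.

\begin{definition}
A compact K\"ahler manifold is \emph{Calabi--Yau} if its real first Chern class vanishes.
\end{definition}

We use Yau's theorem \cite{Yau}, that every Calabi--Yau manifold has a Ricci flat K\"ahler metric. We also use Bieberbach's theorem \cite[\S3.2]{Wolf}, that the translations in a discrete cocompact group of Euclidean isometries form a lattice of finite index. The following consequence is well known, and its second part is due to Inoue, Kobayashi and Ochiai \cite{IKO}. We deduce it from the standard fact that a Ricci flat K\"ahler metric has harmonic curvature.

\begin{lemma}\label{lem:CY}
The canonical bundle $K_M$ of a Calabi--Yau manifold $M$ has a holomorphic connection. If $TM$ also has one, then $M$ has a finite unramified holomorphic covering by a complex torus.
\end{lemma}

\begin{proof}
Let $D$ be the Chern connection of a Ricci flat K\"ahler metric, and $R$ its curvature. The induced connection on $K_M$ is flat, and its local parallel sections are holomorphic, so it is a holomorphic connection.

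Let $\nabla$ be a holomorphic connection on $TM$. The difference of the connection matrices of $D$ and $\nabla$ in holomorphic frames is a global $(1,0)$-form $a$ valued in $\End TM$, and $\bar\partial a=R$. The Bianchi identity gives $D^{1,0}R=0$. Ricci flatness gives $\Lambda R=0$, where $\Lambda$ is contraction with the K\"ahler form. By the K\"ahler identity $\bar\partial^*=-i[\Lambda,D^{1,0}]$ (see \cite[Lemma~5.2.3]{Huybrechts}),
\[
\|R\|^2_{L^2}=(\bar\partial a,R)=(a,\bar\partial^*R)=0.
\]
So the universal cover of $M$ is flat $\C^n$, and Bieberbach's theorem applies to the deck group.
\end{proof}

Here is the main theorem.

\begin{theorem}[McKay {\cite[Theorem~1]{McKay}}]\label{thm:main}
Let $M$ be a complex manifold with a holomorphic parabolic geometry.
\begin{enumerate}
\item[(a)] If $M$ is Calabi--Yau, then $M$ has a finite unramified holomorphic covering by a complex torus.
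\item[(b)] If $K_M$ is trivial, then $M$ has a holomorphic affine connection. Here $M$ need not be compact or K\"ahler.
\end{enumerate}
\end{theorem}

\section{Rational homogeneous varieties}

Let $G$ be a connected complex semisimple Lie group and $P$ a proper parabolic subgroup, with Lie algebras $\g$ and $\p$. Thus $\p$ is spanned by a Cartan subalgebra $\h$ and some of the root vectors $X_\alpha$, among them all the positive ones. Write $H_\alpha$ for the coroots, $B$ for the Killing form of $\g$, and $\perp$ for orthogonal complements under $B$. Put
\[
\chi(x)=\tr(\ad x|_\p)\quad(x\in\p),
\qquad
\cZ=\{z\in\g : B(z,x)=\chi(x)\text{ for all }x\in\p\}.
\]

\begin{lemma}\label{lem:spectrum}
The set $\cZ$ is nonempty and lies in $\p$. For $z\in\cZ$, the characteristic polynomials of $\ad z$ on $\p$ and on $\g/\p$ do not depend on $z$. The eigenvalues are real, nonnegative on $\p$, and negative on $\g/\p$.
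\end{lemma}

\begin{proof}
Let $z_0\in\h$ be the Killing dual of $\chi|_\h$. Both $B(z_0,\cdot)$ and $\chi$ vanish on the root vectors in $\p$, so $\cZ=z_0+\p^\perp$. The space $\p^\perp$ is spanned by positive root vectors. Hence $z\in\p$, and $\ad(z-z_0)$ raises the height of roots, counting $\h$ as height zero. So on both $\p$ and $\g/\p$, the map $\ad z$ is triangular with the same diagonal as $\ad z_0$. The diagonal entries are $0$ on $\h$ and $\alpha(z_0)$ on $X_\alpha$, and $\alpha(z_0)$ is a positive multiple of $B(z_0,H_\alpha)=\chi(H_\alpha)$.

To find the signs, let $w$ span the line $\bigwedge^{\dim\p}\p\subset\bigwedge^{\dim\p}\g$, so that $xw=\chi(x)w$ for $x\in\p$. If $X_\alpha\in\p$, then $X_\alpha w=0$, so $w$ is a highest weight vector for the copy of $\mathfrak{sl}_2$ belonging to $\alpha$. Therefore $\chi(H_\alpha)\ge0$, with equality only if $X_{-\alpha}w=0$. In that case $\ad X_{-\alpha}$ preserves $\p$, so $2X_{-\alpha}=[X_{-\alpha},H_\alpha]\in\p$. If instead $X_\alpha\notin\p$, then $X_{-\alpha}\in\p$, and the same reasoning applied to $-\alpha$ gives $\chi(H_\alpha)=-\chi(H_{-\alpha})<0$.
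\end{proof}

The two characteristic polynomials are thus coprime. Fix a polynomial $f$ congruent to $1$ modulo the first and to $0$ modulo the second. By the Cayley--Hamilton theorem, $f(\ad z)$ is the identity on $\p$ and induces zero on $\g/\p$. In other words,
\begin{equation}\label{eq:projection}
f(\ad z)\text{ is a projection of $\g$ onto $\p$, for every $z\in\cZ$.}
\end{equation}

\section{Parabolic geometries}

A \emph{holomorphic parabolic geometry} on $M$ modelled on $G/P$ is a holomorphic principal right $P$-bundle $E\to M$ with a holomorphic $\g$-valued $1$-form $\omega$ on $E$, the \emph{Cartan connection}, such that
\begin{enumerate}
\item[(i)] $\omega\colon T_eE\to\g$ is an isomorphism for each $e\in E$;
\item[(ii)] $r_p^*\omega=\Ad(p)^{-1}\omega$, where $r_p$ is the action of $p\in P$;
\item[(iii)] $\omega(x^\sharp)=x$, where $x^\sharp$ is the vector field generated by $x\in\p$.
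\end{enumerate}
A \emph{holomorphic connection} on $E$ is a holomorphic $\p$-valued $1$-form satisfying (ii) and (iii). It induces a holomorphic connection on each associated vector bundle. The form $\omega$ identifies $TM$ with the associated bundle $E\times_P(\g/\p)$. So $K_M$ is associated to the character $p\mapsto\det(\Ad(p)|_{\g/\p})^{-1}$. The derivative of this character is $\chi$, because $\ad x$ has trace zero on $\g$.

\section{Proof of the main theorem}

\begin{theorem}\label{thm:connection}
Let $(E,\omega)$ be a holomorphic parabolic geometry on a complex manifold $M$. Every holomorphic connection on $K_M$ determines a holomorphic connection on $E$, and hence on $TM$.
\end{theorem}

\begin{proof}
Pull back the connection form from the frame bundle of $K_M$ to $E$. This gives a $P$-invariant holomorphic $1$-form $\theta$, with $\theta(x^\sharp)=\chi(x)$ for $x\in\p$. By (i), there is a unique holomorphic map $Z\colon E\to\g$ with
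\[
\theta=B(Z,\omega).
\]
By (ii), $Z(ep)=\Ad(p)^{-1}Z(e)$. By (iii), $Z$ takes values in $\cZ$. Set
\begin{equation}\label{eq:formula}
\gamma=f(\ad Z)\,\omega .
\end{equation}
This $1$-form is holomorphic, and it satisfies (ii) because $Z$ and $\omega$ are both equivariant. By \eqref{eq:projection}, it is $\p$-valued and satisfies (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases $K_M$ has a holomorphic connection: by Lemma~\ref{lem:CY} in (a), and by triviality in (b). By Theorem~\ref{thm:connection}, so does $TM$. This is (b), and Lemma~\ref{lem:CY} then gives (a).
\end{proof}

The reductions of \cite[Theorem~2 and Corollary~1]{McKay} can also be read off from $Z$. We will not use them.

\begin{corollary}\label{cor:reduction}
A holomorphic connection on $K_M$ determines a holomorphic reduction of $E$ to a reductive algebraic group, the stabilizer $G_0\subset P$ of $z_0$. A holomorphic volume form determines a further reduction, to the reductive subgroup of $G_0$ preserving volume on $\g/\p$.
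\end{corollary}

\begin{proof}
For $z\in\cZ$, the map $\ad z$ is invertible on $\p^\perp\cong(\g/\p)^*$. So every $P$-orbit in the affine space $\cZ=z_0+\p^\perp$ is open, and there is only one. Hence $Z^{-1}(z_0)$ is a $G_0$-reduction. The Lie algebra of $G_0$ is spanned by $\h$ and the $X_\alpha$ with $\alpha(z_0)=0$, so $G_0$ is reductive. Given a volume form, take the connection that makes it parallel. Then keep those points of $Z^{-1}(z_0)$ at which it matches a fixed volume form on $\g/\p$. There are such points in every fiber, since $\chi(z_0)>0$. The new structure group is the kernel of a character of $G_0$, so it is reductive.
\end{proof}

\section{Parabolic geometries on tori}

A geometry on a torus is \emph{translation invariant} if every translation lifts to a holomorphic bundle automorphism of $E$ preserving $\omega$.

\begin{example}[{\cite{McKay}}]\label{ex:invariant}
Let $L$ be a complex Lie group with Lie algebra $\mathfrak l$, and $\Gamma$ a discrete subgroup. Let $t\colon\mathfrak l\to\g$ be a linear map inducing an isomorphism $\mathfrak l\to\g/\p$. Then
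\[
E=(\Gamma\backslash L)\times P,\qquad \omega=p^{-1}dp+\Ad(p)^{-1}t(\ell^{-1}d\ell)
\]
is a parabolic geometry on $\Gamma\backslash L$. If $L$ is a torus, it is translation invariant.
\end{example}

By Wang's theorem \cite{Wang}, every compact complex manifold with holomorphically trivial tangent bundle has the form $\Gamma\backslash L$. Call the model \emph{effective} if $G$ acts faithfully on $G/P$. Then $\p$ contains no nonzero ideal of $\g$, and $G$ is the identity component of $\Aut\g$.

\begin{theorem}[compare {\cite[Theorem~3]{McKay}}]\label{thm:tori}
\leavevmode
\begin{enumerate}
\item[(a)] If $M=\Gamma\backslash L$ is compact, then every holomorphic parabolic geometry on $M$ with effective model is isomorphic to one from Example~\ref{ex:invariant}.
\item[(b)] On a complex torus, holomorphic parabolic geometries with any model are translation invariant.
\end{enumerate}
\end{theorem}

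\begin{proof}[Proof of \textup{(a)}]
Since $K_M$ is trivial, we have a map $Z$ as in the proof of Theorem~\ref{thm:connection}. For $e\in E$, group the generalized eigenspaces of $\ad Z(e)$ by the sign of the eigenvalue:
\[
\g=\g_-\oplus\g_0\oplus\g_+ .
\]
By Lemma~\ref{lem:spectrum}, $\g_0\oplus\g_+=\p$ and $\g_-=\ker f(\ad Z(e))$. The Killing form pairs opposite eigenvalues, so $\g_+=\p^\perp$ and $\g_0=(\g_-\oplus\g_+)^\perp$. As $\g_0$ normalizes $\g_-$ and $\g_+$, the subalgebra generated by these two is an ideal. Its orthogonal complement is an ideal inside $\g_0\subset\p$, and so is zero. Thus $\g_-$ and $\g_+$ generate $\g$.

Let $\s$ be the space of holomorphic sections of $E\times_P\g$, viewed as equivariant maps $E\to\g$, with the pointwise bracket. We claim that each evaluation $\ev_e\colon\s\to\g$ is an isomorphism. As $e$ varies, $\g_-$ and $\g_+$ form holomorphic subbundles of $E\times_P\g$, isomorphic to $TM$ and $T^*M$, and therefore trivial. So the image of $\ev_e$ contains $\g_-$ and $\g_+$, and $\ev_e$ is onto. For $u,v\in\s$, the holomorphic function $B(u,v)$ on $M$ is constant. Hence if $u$ vanishes at one point, it is orthogonal to all of $\g$ at every point, and $u=0$. This proves the claim.

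Fix $e_0\in E$ and define a holomorphic map $\phi\colon E\to\Aut\g$ by $\phi(e)=\ev_{e_0}\circ\ev_e^{-1}$. Then $\phi(ep)=\phi(e)\Ad(p)$. Recall that $P$ is connected and is the normalizer of $\p$ in $G$. So $E$ is connected, and $\phi(e)\in G$. Every $\ev_e$ carries the subspace $H^0(M,T^*M)\subset\s$ onto $\p^\perp$. So $\phi(e)$ preserves $\p^\perp$ and $\p$, and lies in $P$. Thus $\phi$ identifies $E$ with $M\times P$.

By (ii) and (iii), $\omega=p^{-1}dp+\Ad(p)^{-1}\eta$ for a holomorphic $\g$-valued $1$-form $\eta$ on $M$. By compactness, $\eta$ has constant coefficients in the coframing $\ell^{-1}d\ell$. They form the map $t$, which induces an isomorphism $\mathfrak l\to\g/\p$ by (i).
\end{proof}

\begin{remark}
Effectiveness is implicit in \cite{McKay}, where the reduced structure group is treated as a subgroup of $\GL(\g/\p)$. It cannot be dropped from (a). Take $G=\SL(2,\C)$, with $P$ upper triangular, a lattice $\Gamma\subset\C$, and a nontrivial homomorphism $\varepsilon\colon\Gamma\to\{\pm I\}$. Divide a geometry $\C\times P\to\C$ from Example~\ref{ex:invariant} by $(v,p)\mapsto(v+\lambda,\varepsilon(\lambda)p)$, for $\lambda\in\Gamma$. The line bundle associated to a diagonal entry of $P$ has order two, so $E$ is not trivial.
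\end{remark}

For effective models, (b) follows from (a). To cover the remaining models we adapt a classical argument of Rosenlicht \cite{Rosenlicht}; see \cite{Brion} for related arguments on homogeneous bundles. We use two facts about affine algebraic groups: homomorphisms have closed image, and quotients by closed normal subgroups are affine \cite[1.4 and 6.8]{Borel}.

\begin{proof}[Proof of \textup{(b)}]
Let $M=\C^n/\Gamma$, and embed $G$ as an algebraic subgroup of some $\SL(U)$. Let $W$ be the space of holomorphic $\g$-valued $1$-forms $\psi$ on $E$ that satisfy (ii) and have $\psi(x^\sharp)=c_\psi x$ for some constant $c_\psi$. It is finite dimensional, being $\C\omega\oplus H^0(M,T^*M\otimes(E\times_P\g))$. Bundle automorphisms act on $W$ by pullback.

The automorphisms covering the identity are the maps $e\mapsto e\,k(e)$, where $k$ is a $P$-valued element of the finite dimensional algebra $H^0(M,E\times_P\End U)$. They form an affine algebraic group, which acts algebraically on $W$ by $\psi\mapsto k^{-1}\psi k+c_\psi k^{-1}dk$. So its image $A\subset\GL(W)$ is Zariski closed. If $N$ is the normalizer of $A$ in $\GL(W)$, then $N/A$ is affine.

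For $v\in\C^n$, lift the constant vector field $v$ horizontally, using the connection \eqref{eq:formula}. Its time one flow $\Phi_v$ is a bundle automorphism that covers translation by $v$ and depends holomorphically on $v$. We have $\Phi_v^*\in N$, and its class in $N/A$ depends only on $v$ modulo $\Gamma$. The resulting holomorphic map $M\to N/A$ is constant, so $\Phi_v^*\in A$ for all $v$. Hence $\Phi_v$, composed with a suitable automorphism covering the identity, fixes $\omega$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:tori} together give McKay's classification.

\begin{corollary}
Every holomorphic parabolic geometry on a Calabi--Yau manifold is finitely covered by a translation invariant geometry on a complex torus.
\end{corollary}

\section{Conclusion}

In Theorem~\ref{thm:main}, the parabolic geometry enters only through Lemma~\ref{lem:spectrum} and formula \eqref{eq:formula}, both of which are pointwise linear algebra. The one deep input that remains is Yau's theorem, on which the earlier proofs also depend. A holomorphic affine connection on a compact K\"ahler manifold forces $c_1=0$ and induces a projective connection, so Theorem~\ref{thm:main}(a) contains the theorem of Inoue, Kobayashi and Ochiai. We do not know how to prove even that special case without Yau's theorem.

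\begin{thebibliography}{99}

\bibitem{BD}
Biswas I., Dumitrescu S., Holomorphic Cartan geometries on complex tori, \emph{C.~R. Math. Acad. Sci. Paris} \textbf{356} (2018), 316--321, arXiv:1710.05874.

\bibitem{BM1}
Biswas I., McKay B., Holomorphic Cartan geometries and Calabi--Yau manifolds, \emph{J.~Geom. Phys.} \textbf{60} (2010), 661--663, arXiv:0812.3978.

\bibitem{BM2}
Biswas I., McKay B., Holomorphic Cartan geometries, Calabi--Yau manifolds and rational curves, \emph{Differential Geom. Appl.} \textbf{28} (2010), 102--106, arXiv:1009.5801.

\bibitem{Borel}
Borel A., Linear algebraic groups, 2nd ed., Springer, New York, 1991.

\bibitem{Brion}
Brion M., Homogeneous bundles over abelian varieties, \emph{J.~Ramanujan Math. Soc.} \textbf{27} (2012), 91--118.

\bibitem{CDS}
Calderbank D.M.J., Diemer T., Sou\v{c}ek V., Ricci-corrected derivatives and invariant differential operators, \emph{Differential Geom. Appl.} \textbf{23} (2005), 149--175, arXiv:math/0310311.

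\bibitem{CS}
\v{C}ap A., Slov\'ak J., Weyl structures for parabolic geometries, \emph{Math. Scand.} \textbf{93} (2003), 53--90, arXiv:math/0001166.

\bibitem{Dumitrescu}
Dumitrescu S., Killing fields of holomorphic Cartan geometries, \emph{Monatsh. Math.} \textbf{161} (2010), 145--154, arXiv:0902.2193.

\bibitem{Gunning}
Gunning R.C., On uniformization of complex manifolds: the role of connections, Princeton University Press, Princeton, 1978.

\bibitem{Hashimoto}
Hashimoto T., A twisted moment map and its equivariance, arXiv:1102.1494.

\bibitem{Huybrechts}
Huybrechts D., Complex geometry. An introduction, Springer, Berlin, 2005.

\bibitem{IKO}
Inoue M., Kobayashi S., Ochiai T., Holomorphic affine connections on compact complex surfaces, \emph{J.~Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{27} (1980), 247--264.

\bibitem{KH}
Kobayashi S., Horst C., Topics in complex differential geometry, in Complex Differential Geometry, \emph{DMV Sem.}, Vol.~3, Birkh\"auser, Basel, 1983, 4--66.

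\bibitem{McKay}
McKay B., Holomorphic parabolic geometries and Calabi--Yau manifolds, \emph{SIGMA} \textbf{7} (2011), 090, 11~pages.

\bibitem{Hartogs}
McKay B., The Hartogs extension phenomenon for holomorphic parabolic and reductive geometries, arXiv:1302.5796.

\bibitem{Rosenlicht}
Rosenlicht M., Some basic theorems on algebraic groups, \emph{Amer.~J. Math.} \textbf{78} (1956), 401--443.

\bibitem{Wang}
Wang H.-C., Complex parallisable manifolds, \emph{Proc. Amer. Math. Soc.} \textbf{5} (1954), 771--776.

\bibitem{Wolf}
Wolf J.A., Spaces of constant curvature, 6th ed., AMS Chelsea, Providence, 2011.

\bibitem{Yau}
Yau S.-T., On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation.~I, \emph{Comm. Pure Appl. Math.} \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
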